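\documentclass[12pt, twoside, leqno]{article}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\hop}{\mathrm{h}_{\mathrm{op}}}
\newcommand{\hKS}{\mathrm{h}_{\mathrm{KS}}}
\newcommand{\htop}{\mathrm{h}_{\mathrm{top}}}
\newcommand{\hcx}{\mathrm{h}_{\mathrm{cx}}}
\newcommand{\hpu}{\mathrm{h}_{\mathrm{pu}}}
\newcommand{\pcx}{\mathrm{p}_{\mathrm{cx}}}
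\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{A variational principle for probability kernels\\ from the backwards tail boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin showed that the operator entropy of a probability kernel, relative to an invariant measure, is the Kolmogorov--Sinai entropy of its backwards tail boundary, and he asked for a topological version. We extend his theorem to a variational principle. For any Feller kernel on a compact metric space, an entropy which counts the vertices of polytopes approximately enclosing the orbit segments equals the supremum of the Kolmogorov--Sinai entropies on a single boundary, and hence the supremum of the operator entropies. The same holds for pressure.

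We also settle the variational problem for the topological entropy of Downarowicz and Frej, which has been open since 2005. That entropy vanishes exactly when all the operator entropies do. However, whenever $0<a\leq b\leq\infty$ there is a strictly ergodic kernel with operator entropy $a$ and topological entropy $b$.
\end{abstract}

Let $X$ be a compact metric space, give $\Pr X$ the weak$^*$ topology, and let $P:X\to\Pr X$ be a Borel probability kernel. It acts on functions by $f\mapsto Pf$ and on measures by $\nu\mapsto\nu P$. We write $\nu(f)$ for an integral and $\Inv P$ for the set of invariant probability measures, whose extreme points are the \textbf{ergodic} measures. Every standard Borel space carries a compatible compact metric, so up to this point the topology costs no generality. The kernel is \textbf{Feller} if it is continuous. Feller kernels correspond to Markov operators on $C(X)$, and for them $\Inv P$ is nonempty and compact. A Feller kernel is \textbf{strictly ergodic} if it has only one invariant measure and that measure has full support.

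An \textbf{observable} is a continuous map $F:X\to[0,1]^d$, for some $d\geq 1$. Its orbit segments are the values of
\[F_n:=(F,PF,\ldots,P^{n-1}F):X\to([0,1]^d)^n=[0,1]^{dn}.\]
For a subset $K$ of a cube, let $B_\eps(K)$ be its closed $\eps$-neighbourhood in the maximum norm, and let $\cov(K,\eps)$ be the least size of a subset $C$ of the cube with $K\subseteq B_\eps(C)$.

Downarowicz and Frej~\cite{DF} attached two kinds of entropy to these data. The first is the operator entropy $\hop(\mu,P)$ of a measure $\mu\in\Inv P$, which they showed to be the common value of several earlier definitions, including those in~\cite{GLW,Mak}. The second is the \textbf{topological entropy} of a Feller kernel,
\[\htop(P):=\sup_{F,\,\eps>0}\ \limsup_{n\to\infty}\frac1n\log\cov(F_n(X),\eps).\]
(They give three equivalent definitions. This is the one by separated sets, rewritten with covering numbers.) They proved that
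\begin{equation}\label{eq:half}
\sup_{\mu\in\Inv P}\hop(\mu,P)\leq\htop(P)
\end{equation}
and left open whether equality holds. See~\cite[Chapters 11--13]{Dow} for an account of the theory, and~\cite[Section 8]{Car}, where the problem is still listed as open in 2026.

Completing an inequality of Makarov~\cite{Mak}, Austin~\cite{Aus} identified $\hop(\mu,P)$ with the Kolmogorov--Sinai entropy of the backwards tail boundary. He asked whether some boundary could do the same for topological entropy. We show that it can, provided the condition $F_n(X)\subseteq B_\eps(C)$ is replaced by $F_n(X)\subseteq B_\eps(\conv C)$. The resulting entropy satisfies a full variational principle (Theorem~\ref{thm:main}). We then determine all the pairs of values that the two sides of~(\ref{eq:half}) can take (Corollary~\ref{cor:pairs}). In particular the variational principle is false for $\htop$, so some change of definition is unavoidable.

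Let $S$ be the leftward shift on paths $\mathbf{x}=(x_t)_{t\in\bbZ}\in X^\bbZ$. Let $\Phi_{\leq t}$ be the $\sigma$-algebra generated by $(x_s)_{s\leq t}$, and let $\Phi_{-\infty}:=\bigcap_t\Phi_{\leq t}$. For $\mu\in\Inv P$, let $\tilde\mu$ be the law of the stationary Markov chain with kernel $P$ and marginal $\mu$. Besides textbook facts about entropy and martingales, we use the following results.
\begin{itemize}
\item[(F1)] (Austin~\cite[Theorem 1]{Aus}.) For every $\mu\in\Inv P$, the number $\hop(\mu,P)$ is the Kolmogorov--Sinai entropy of $(X^\bbZ,\Phi_{-\infty},\tilde\mu,S)$.
\item[(F2)] (The Shannon--McMillan--Breiman theorem without ergodicity~\cite[Chapter 3]{Gray}.) If $(G_k)$ is a stationary finite-valued process and $q_N$ is the law of $(G_0,\ldots,G_{N-1})$, then $-\frac1N\log q_N(G_0,\ldots,G_{N-1})$ converges almost surely to the entropy rate of the process under the ergodic component of the sample point.
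\item[(F3)] (The Jewett--Krieger theorem~\cite{Kri}.) Every ergodic automorphism of a non-atomic standard probability space is isomorphic to a strictly ergodic homeomorphism of a compact metric space. If the entropy is finite, one may take a subshift over a finite alphabet.
\end{itemize}

The boundary in (F1) is defined only up to $\tilde\mu$-negligible sets, and we need one model which serves all $\mu$ at once. Dynkin's entrance boundary~\cite{Dyn} provides it, and we recall the construction.

An \textbf{entrance law} is a sequence $\xi\in(\Pr X)^\bbZ$ with $\xi_{t+1}=\xi_tP$ for all $t$. It determines the law $\sfP_\xi$ of a Markov chain with kernel $P$ and marginals $\xi_t$. Let $\hat S$ be the leftward shift on entrance laws. Put
\[\beta(\mathbf{x})_t:=\lim_{s\to-\infty}P^{t-s}(x_s,\,\cdot\,)\]
on the set of paths for which these limits all exist and form an entrance law. This set is $S$-invariant and lies in $\Phi_{-\infty}$. The map $\beta$ is $\Phi_{-\infty}$-measurable, and $\beta\circ S=\hat S\circ\beta$. The \textbf{entrance boundary} is the $\hat S$-invariant Borel set
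\[\hat X:=\{\xi\,|\ \sfP_\xi\{\beta=\xi\}=1\}.\]

Let $\mu\in\Inv P$. Reverse martingale convergence, applied to a countable dense subset of $C(X)$, shows that the limit $\beta_t$ exists $\tilde\mu$-a.s.\ and is the conditional law of $x_t$ given $\Phi_{-\infty}$. By the Markov property, $\beta$ is then a.s.\ an entrance law, and $\sfP_\beta$ is the conditional law of the whole path given $\Phi_{-\infty}$. Thus $1_B=\sfP_\beta(B)$ a.s.\ for each $B\in\Phi_{-\infty}$, so $\beta$ generates $\Phi_{-\infty}$ modulo $\tilde\mu$. Taking $B=\{\beta\in U\}$ for $U$ in a countable base of $(\Pr X)^\bbZ$ shows that $\beta\in\hat X$ a.s. Hence, with $\hat\mu:=\beta_*\tilde\mu$, the system $(\hat X,\hat\mu,\hat S)$ is the backwards tail boundary of $(X,\mu,P)$, and $\mu=\int\xi_0\dd\hat\mu(\xi)$.

Conversely, let $\tau$ belong to the set $\Inv\hat S$ of invariant probability measures on $\hat X$. Then $\mu:=\int\xi_t\dd\tau(\xi)$ does not depend on $t$, so it is $P$-invariant and $\tilde\mu=\int\sfP_\xi\dd\tau(\xi)$. The definition of $\hat X$ gives $\hat\mu=\tau$. Therefore
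\begin{equation}\label{eq:bij}
\mu\mapsto\hat\mu\ \hbox{ is an affine bijection }\ \Inv P\to\Inv\hat S.
\end{equation}
In particular it preserves ergodicity. For $\phi\in C(X)$ put $\hat\phi(\xi):=\xi_0(\phi)$, so that $\hat\mu(\hat\phi)=\mu(\phi)$.

We now define the new quantities. A \textbf{presentation} of $\phi\in C(X)$ consists of an observable $F:X\to[0,1]^d$ and a vector $\lambda\in\bbR^d$ with $\phi=\langle\lambda,F\rangle$. Every $\phi$ has one, since a coordinate of $F$ may be constant. For $v=(v_0,\ldots,v_{n-1})\in([0,1]^d)^n$ and finite $C\subseteq[0,1]^{dn}$, set
\[\lambda(v):=\sum_{k<n}\langle\lambda,v_k\rangle\qquad\hbox{and}\qquad W(C):=\sum_{v\in C}e^{\lambda(v)}.\]
For $0<\eps<1$ and $\mu\in\Inv P$, let
\begin{align*}
Z_n(F,\lambda,\eps)&:=\inf\{W(C)\,|\ F_n(X)\subseteq B_\eps(\conv C)\},\\
Z_n^\mu(F,\lambda,\eps)&:=\inf\{W(C)\,|\ \mu\{F_n\in B_\eps(\conv C)\}\geq1-\eps\}.
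\end{align*}
The points of $C$ must lie in the unit cube, but they need not be orbit segments. The \textbf{convex pressure} is
\[\pcx(\phi,P):=\sup_{(F,\lambda),\,\eps}\ \limsup_{n\to\infty}\frac1n\log Z_n(F,\lambda,\eps),\]
where $(F,\lambda)$ runs over presentations of $\phi$. Define $\pcx(\phi,\mu,P)$ in the same way from $Z_n^\mu$. The \textbf{convex entropies} $\hcx(P)$ and $\hcx(\mu,P)$ are defined by the same formulae with $\lambda=0$, so that $W(C)=|C|$. Clearly $\hcx(P)\leq\htop(P)$. Counting vertices amounts to measuring the size of an approximate positive factorization of $F_n$, an idea akin to Voiculescu's approximation entropies~\cite{Voi}. The exceptional set in $Z_n^\mu$ follows Katok~\cite{Kat}.

\begin{thm}\label{thm:main}
Let $\phi\in C(X)$.
\begin{enumerate}
\item[a)] For any Borel kernel $P$ and any ergodic $\mu\in\Inv P$,
\[\pcx(\phi,\mu,P)=\hKS(\hat\mu,\hat S)+\hat\mu(\hat\phi)=\hop(\mu,P)+\mu(\phi).\]
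\item[b)] For any Feller kernel $P$,
\[\pcx(\phi,P)=\sup_{\tau\in\Inv\hat S}\big(\hKS(\tau,\hat S)+\tau(\hat\phi)\big)=\sup_{\mu\in\Inv P}\big(\hop(\mu,P)+\mu(\phi)\big).\]
\end{enumerate}
For $\phi=0$ these numbers equal $\hcx(\mu,P)$ and $\hcx(P)$ respectively.
\end{thm}

In each part the second equality is Austin's theorem (F1) combined with~(\ref{eq:bij}), and the first is what we must prove. We will often pass from approximation in most coordinates to approximation in all of them, by a standard counting device. Let $\rmH_2$ be the binary entropy function, and put
\[\gamma_\eps(\theta):=\rmH_2(\theta)+\theta\log(1+1/\eps).\]
For fixed $\eps$ this tends to $0$ with $\theta$.

\begin{lem}\label{lem:over}
Let $C\subseteq[0,1]^{dn}$ be finite, $\eps>0$ and $0<\theta\leq1/2$. Let $C^\theta$ consist of all vectors obtained from a member of $C$ by overwriting at most $\theta dn$ coordinates with elements of $\eps\bbZ\cap[0,1]$. Then
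\[W(C^\theta)\leq W(C)\exp\big(dn(\gamma_\eps(\theta)+\theta\|\lambda\|_\infty)\big).\]
If $y\in[0,1]^{dn}$ differs from some $y'\in C$ by more than $\eps$ in at most $\theta dn$ coordinates, then $y\in B_\eps(C^\theta)$. If the same holds for some $y'\in\conv C$, then $y\in B_\eps(\conv C^\theta)$.
\end{lem}

\begin{proof}
There are at most $e^{dn\rmH_2(\theta)}$ choices for the set of overwritten coordinates and at most $(1+1/\eps)^{\theta dn}$ choices for the new values. Overwriting changes $\lambda(v)$ by at most $\theta dn\|\lambda\|_\infty$. This gives the bound. For the other assertions, overwrite the offending coordinates, in every member of $C$, with those of $y$ rounded down to $\eps\bbZ$. This operation commutes with convex combinations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The lower bounds.} Let $\mu\in\Inv P$, not necessarily ergodic. Since $Z_n\geq Z_n^\mu$, both lower bounds will follow from
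\begin{equation}\label{eq:lower}
\pcx(\phi,\mu,P)\geq\hKS(\hat\mu,\hat S)+\mu(\phi).
\end{equation}
The idea is that suitable orbit segments lie close to corners of the cube in most coordinates, and there convex combinations are of no help.

Fix a presentation $(F',\lambda')$ of $\phi$, a Borel map $\alpha:\hat X\to\{1,\ldots,r\}$ and $0<\delta<1/8$. The event $\{\alpha(\beta)=i\}$ lies in $\Phi_{-\infty}$. By the Markov property, its conditional probability given $(x_t)_{t\geq-s}$ is a function of $x_{-s}$ alone. By martingale convergence, this function tends in $L^1(\tilde\mu)$ to the indicator of the event as $s\to\infty$. After a further approximation in $L^1(\mu)$, we obtain an $s$ and continuous functions $g_1,\ldots,g_r:X\to[0,1]$ with
\[\sum_i\sfE\,|g_i(x_{-s})-1_{\{\alpha(\beta)=i\}}|<\delta.\]
Put $\alpha_k:=\alpha(\hat S^{k+s}\beta)$. Compose the integrand with $S^{k+s}$, and then condition on $\Phi_{\leq0}$, with respect to which $\alpha_k$ is measurable. This gives
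\begin{equation}\label{eq:corner}
\sum_i\sfE\,|P^kg_i(x_0)-1_{\{\alpha_k=i\}}|<\delta\qquad\hbox{for every }k\geq0.
\end{equation}

Let $F:=(F',g_1,\ldots,g_r)$, $\lambda:=(\lambda',0,\ldots,0)$ and $\eps:=\delta/r$. Let $C$ be any set allowed in the definition of $Z_n^\mu(F,\lambda,\eps)$. Split $\{F_n\in B_\eps(\conv C)\}$ into finitely many Borel pieces on which $F_n$ varies by at most $\eps$. For each piece choose a probability vector on $C$ whose barycentre is within $2\eps$ of $F_n$ throughout that piece. On the rest of $X$ choose any fixed probability vector. Given the path, draw $V\in C$ from the vector assigned to $x_0$. Then
\begin{equation}\label{eq:bary}
\sfE\,\|\sfE(V\,|\,\mathbf{x})-F_n(x_0)\|_\infty\leq3\eps.
\end{equation}

Let $V_{k,i}$ be the coordinate of $V$ that corresponds to $P^kg_i$. The functions $t\mapsto|t|$ and $t\mapsto|t-1|$ are both affine on $[0,1]$. Hence~(\ref{eq:corner}) and~(\ref{eq:bary}) give
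\[\sum_i\sfE\,|V_{k,i}-1_{\{\alpha_k=i\}}|=\sum_i\sfE\,|\sfE(V_{k,i}\,|\,\mathbf{x})-1_{\{\alpha_k=i\}}|<4\delta.\]
Guess $\alpha_k$ to be the least $i$ which maximizes $V_{k,i}$. If this guess $i$ is wrong, then $(1-V_{k,\alpha_k})+V_{k,i}\geq1$, so the probability of error is less than $4\delta$. Fano's inequality yields
\[\rmH(V)\geq\rmH(\alpha_0,\ldots,\alpha_{n-1})-n\big(\rmH_2(4\delta)+4\delta\log r\big).\]
By~(\ref{eq:bary}) we also have $\sfE\lambda(V)\geq n(\mu(\phi)-3\delta\|\lambda'\|_1)$. Finally, Jensen's inequality gives $\log W(C)\geq\rmH(V)+\sfE\lambda(V)$. Divide by $n$, let $n\to\infty$, let $\delta\to0$, and take the supremum over $\alpha$. This proves~(\ref{eq:lower}). When $\phi=0$ we may take $\lambda'=0$, so the lower bounds hold for the convex entropies too.

\emph{Approximation under one measure.} For the upper bounds, fix a presentation $(F,\lambda)$ of $\phi$, a scale $0<\eps<1$ and a small $\delta>0$. Let $\rho$ denote distance in the unnormalized $\ell^1$ norm. Let $\mu\in\Inv P$, and suppose that $p\in\bbR$ bounds $\hKS(\tau,\hat S)+\tau(\hat\phi)$ for almost every ergodic component $\tau$ of $\hat\mu$. We claim that for all large $N$ there is a nonempty finite $C\subseteq[0,1]^{dN}$ with
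\begin{equation}\label{eq:code}
W(C)\leq e^{N(p+\delta)}\qquad\hbox{and}\qquad\int\rho(F_N,C)\dd\mu<\delta N.
\end{equation}

Choose a finite-valued Borel map $G:\hat X\to[0,1]^d$ such that $\|G(\xi)-\xi_0(F)\|_1$ and $|\langle\lambda,G(\xi)\rangle-\hat\phi(\xi)|$ are at most $\delta/2$ everywhere. Let $G^N:=(G,G\circ\hat S,\ldots,G\circ\hat S^{N-1})$, and let $q_N$ be its law under $\hat\mu$. Set
\[C:=\{v\,|\ e^{\lambda(v)}\leq q_N(v)e^{N(p+\delta)}\}.\]
This set is finite and satisfies the first inequality in~(\ref{eq:code}). By (F2) and Birkhoff's theorem, $\frac1N(\lambda(G^N)-\log q_N(G^N))$ converges a.s.\ to a limit which is at most $p+\delta/2$. So $\hat\mu\{G^N\in C\}\to1$. On the other hand, stationarity and the definition of $\beta$ give
\[\sfE\,\|P^kF(x_0)-\beta_k(F)\|_1=\sfE\,\|P^kF(x_{-k})-\beta_0(F)\|_1\to0\qquad\hbox{as }k\to\infty.\]
(This is the convergence behind Makarov's inequality in~\cite{Mak}.) Therefore
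\begin{align*}
\int\rho(F_N,C)\dd\mu&\leq\sum_{k<N}\sfE\,\|P^kF(x_0)-\beta_k(F)\|_1+\frac{\delta N}{2}+dN\,\hat\mu\{G^N\notin C\}\\
&=\frac{\delta N}{2}+o(N),
\end{align*}
which proves the claim.

For part (a), let $p:=\hKS(\hat\mu,\hat S)+\mu(\phi)$, which we may assume finite. By~(\ref{eq:code}) and Markov's inequality, $\rho(F_N,C)\leq\delta N/\eps$ on a set of measure at least $1-\eps$. There $F_N$ differs from a member of $C$ by more than $\eps$ in at most $\delta N/\eps^2$ coordinates. Lemma~\ref{lem:over} with $\theta:=\delta/\eps^2$ gives
\[\limsup_{N\to\infty}\frac1N\log Z_N^\mu(F,\lambda,\eps)\leq p+\delta+d(\gamma_\eps(\theta)+\theta\|\lambda\|_\infty).\]
Letting $\delta\to0$ completes part (a).

\emph{Approximation at every point.} Now let $P$ be Feller, and let $p$ be the supremum in part (b), again assumed finite. Then~(\ref{eq:code}) is available for every $\mu\in\Inv P$. The functions $\rho(F_N,\conv C)$ are continuous and $\Inv P$ is compact. So there are finitely many pairs $(N_i,C_i)$ with $W(C_i)\leq e^{N_i(p+\delta)}$ such that, writing
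\[f_i:=\rho(F_{N_i},\conv C_i),\]
the open sets $\{\nu\in\Pr X\,|\ \nu(f_i)<\delta N_i\}$ cover $\Inv P$.

For all large $n$, the union of these open sets contains $\frac1n\sum_{k<n}P^k(x,\,\cdot\,)$ for every $x\in X$. Indeed, otherwise some limit of such averages would be an invariant measure outside that union. Thus, given $x$, there is an $i$ with $\sum_{k<n}P^kf_i(x)<\delta N_in$. There is then a residue $0\leq j<N_i$ with
\begin{equation}\label{eq:residue}
\sum_{k<n,\ k\equiv j\ (\mathrm{mod}\ N_i)}P^kf_i(x)<\delta n.
\end{equation}

The block of $F_n(x)$ at times $k,\ldots,k+N_i-1$ is $P^kF_{N_i}(x)$. Distance to a convex set is a convex function, so
\begin{equation}\label{eq:jensen}
\rho(P^kF_{N_i}(x),\conv C_i)\leq P^kf_i(x).
\end{equation}
Let $C_{i,j}\subseteq[0,1]^{dn}$ consist of the vectors which are zero at the first $j$ times, continue with $q:=\lfloor(n-j)/N_i\rfloor$ arbitrary members of $C_i$, and are zero at the remaining times. The convex hull of a product is the product of the convex hulls. Hence~(\ref{eq:residue}) and~(\ref{eq:jensen}) give
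\[\rho(F_n(x),\conv C_{i,j})\leq\delta n+2dN_i\leq2\delta n\]
once $n$ is large. Also $W(C_{i,j})=W(C_i)^q\leq e^{n(p+\delta)+O(1)}$.

The number of pairs $(i,j)$ does not depend on $n$, so the union $C$ of all the sets $C_{i,j}$ still satisfies $W(C)\leq e^{n(p+\delta)+O(1)}$. Every $F_n(x)$ differs from a point of $\conv C$ by more than $\eps$ in at most $2\delta n/\eps$ coordinates. Lemma~\ref{lem:over} with $\theta:=2\delta/\eps$ now gives
\[\limsup_{n\to\infty}\frac1n\log Z_n(F,\lambda,\eps)\leq p+\delta+d(\gamma_\eps(\theta)+\theta\|\lambda\|_\infty).\]
Letting $\delta\to0$ completes part (b).
\end{proof}

\begin{xrem}
If $P(x,\,\cdot\,)=\delta_{Tx}$ for a continuous map $T$, then $\hop$ is Kolmogorov--Sinai entropy. Part (b) and the classical variational principle~\cite{Wal} then show that $\pcx$ is the usual pressure of $T$. Similarly, whenever $\hat X$ is compact, $\pcx(\phi,P)$ is the usual pressure of $\hat\phi$ for the homeomorphism $\hat S$.

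In the upper bounds, convex hulls were needed only for~(\ref{eq:jensen}). So part (a) remains true with $C$ in place of $\conv C$: no single ergodic measure sees the difference between the two ways of counting. \fin
\end{xrem}

Theorem~\ref{thm:main} recovers~(\ref{eq:half}), because $\hcx\leq\htop$. It also gives the converse at the level of zero entropy. For continuous maps, the equivalence of (ii) and (iii) below is a theorem of Glasner and Weiss~\cite{GW}; see also~\cite{KL} for a treatment through Banach space geometry. Our proof uses Maurey's sampling argument~\cite{Pis}.

\begin{thm}\label{thm:zero}
For a Feller kernel $P$, the following are equivalent:
\begin{enumerate}
\item[i)] $\hop(\mu,P)=0$ for every $\mu\in\Inv P$;
\item[ii)] $\htop(P)=0$;
\item[iii)] the continuous map $\nu\mapsto\nu P$ of $\Pr X$ has topological entropy zero.
\end{enumerate}
\end{thm}

\begin{proof}
The pseudometrics $\|\nu(F)-\nu'(F)\|_\infty$ generate the topology of $\Pr X$, and $\{\nu(F_n)\,|\ \nu\in\Pr X\}=\conv F_n(X)$. So the entropy in (iii) is the supremum over $F$ and $\eps$ of
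\[c(F,\eps):=\limsup_{n\to\infty}\frac1n\log\cov(\conv F_n(X),\eps).\]
Hence (iii) implies (ii), and (ii) implies (i) by~(\ref{eq:half}).

Fix $F$ and $\eps$, and take $L$ so large that $\theta:=2e^{-2L\eps^2}\leq1/2$. Suppose that $F_n(X)\subseteq B_\eps(\conv C)$. The right-hand side is convex, so it contains $\conv F_n(X)$. Any $y\in\conv C$ is the mean of a $C$-valued random vector. By Hoeffding's inequality, the average of $L$ independent copies of that vector differs from $y$ by more than $\eps$ in a given coordinate with probability at most $\theta$. So some average of $L$ members of $C$ differs from $y$ by more than $\eps$ in at most $\theta dn$ coordinates. There are at most $|C|^L$ such averages, and Lemma~\ref{lem:over} with $\lambda=0$ gives
\[c(F,2\eps)\leq L\,\hcx(P)+d\,\gamma_\eps(2e^{-2L\eps^2}).\]
Under (i) we have $\hcx(P)=0$, by Theorem~\ref{thm:main}. Letting $L\to\infty$ proves (iii).
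\end{proof}

Away from zero, the two sides of~(\ref{eq:half}) can differ, and a very simple example shows why. Let $\bbN:=\{0,1,\ldots\}$ and $X:=[0,1]^\bbN$. Let $P$ shift a sequence and round its entries at random:
\[P(x,\,\cdot\,):=\bigotimes_{j\in\bbN}\big((1-x(j+1))\delta_0+x(j+1)\delta_1\big).\]
This kernel is Feller. For $F(x):=x(0)$ one has $P^kF(x)=x(k)$, so $F_n(X)=[0,1]^n$ and $\htop(P)=\infty$. But one step takes every point into $\{0,1\}^\bbN$, where $P$ is the shift. So the left-hand side of~(\ref{eq:half}) is $\log2$, in keeping with the fact that $[0,1]^n$ has only $2^n$ vertices. Moreover, $P$ has exactly the same entrance laws and two-sided path measures as the shift on $\{0,1\}^\bbN$. Thus no boundary constructed from those data can determine $\htop$.

The excess in this example comes from states which the chain never revisits. The next result shows that strict ergodicity does not remove the excess, and that its size is arbitrary.

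\begin{prop}\label{prop:ex}
Whenever $0<a\leq b\leq\infty$, there is a strictly ergodic Feller kernel $P$, with invariant measure $\mu$, such that $\hop(\mu,P)=a$ and $\htop(P)=b$.
\end{prop}

\begin{proof}
If $a=\infty$, apply (F3) to an ergodic automorphism of infinite entropy. So assume that $a<\infty$. By (F3) there is a strictly ergodic subshift $Y\subseteq A^\bbZ$, with $A$ finite, whose invariant measure $\mu_Y$ is isomorphic to a Bernoulli shift of entropy $a$. Let $Y^+$ be its projection to $A^\bbN$. We write $y[i,k)$ for the word $y(i)\cdots y(k-1)$, and $N_n(K)$ for the number of prefixes of length $n$ in a set $K$ of one-sided sequences. Then $N_n(Y^+)=e^{an+o(n)}$.

Our chain will read along a tape carrying a point of $Y$, and will now and then overwrite a long stretch ahead of it with a random word of $Y$. The laws of these random words will supply the extra entropy.

\emph{A set of laws with entropy $b$.} For $\nu\in\Pr Y^+$, let $\Lambda_{m,n}(\nu)\in([0,1]^{A^m})^n$ list the laws under $\nu$ of the words $y[k,k+m)$ for $0\leq k<n$. For $D\subseteq\Pr Y^+$ put
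\[\mathrm{e}(D):=\sup_{m,\,\eps}\ \limsup_{n\to\infty}\frac1n\log\cov(\Lambda_{m,n}(D),\eps).\]
We first find a nonempty compact $D$ with $\mathrm{e}(D)=b$. This combines an embedding of Bauer and Sigmund~\cite{BS} with a simple case of lowering entropy over subsets (compare~\cite{HYZ}).

For nonempty closed $K\subseteq(Y^+)^r\subseteq(A^r)^\bbN$, let
\[D_K:=\Big\{\frac{1}{2^r-1}\sum_{i=1}^r2^{i-1}\delta_{y^i}\,\Big|\ (y^1,\ldots,y^r)\in K\Big\}.\]
Distinct sets of weights have distinct sums, so the law of the $k$th letter determines $(y^1(k),\ldots,y^r(k))$. More precisely,
\[N_n(K)\leq\cov(\Lambda_{1,n}(D_K),2^{-r-1})\quad\hbox{and}\quad\cov(\Lambda_{m,n}(D_K),\eps)\leq N_{n+m}(K).\]
Hence $\mathrm{e}(D_K)=\limsup\frac1n\log N_n(K)$. This is $ra$ when $K=(Y^+)^r$, so $D:=\Pr Y^+$ serves if $b=\infty$.

If $b<\infty$, choose $r$ with $ra>b$. By Zorn's lemma there is a maximal nonempty $K\subseteq(Y^+)^r$ such that $N_n(K)\leq e^{bn}$ for all $n$. It is closed, since taking the closure adds no prefixes. Suppose that $N_n(K)+1\leq e^{bn}$ for all $n>n_0$. By maximality, $K$ contains every point of $(Y^+)^r$ which shares its prefix of length $n_0$ with a point of $K$. So $K$ contains a product of $r$ nonempty cylinders of $Y^+$. For each such cylinder $U$, minimality of $Y$ gives an $M$ such that every word of $Y$ occurs in some point of $U$, starting at one of the positions $0,\ldots,M$. Thus $N_{n+M}(U)\geq N_n(Y^+)/(M+1)$, and $N_n(K)$ grows at rate $ra>b$, a contradiction. So $N_n(K)>e^{bn}-1$ infinitely often, and $D:=D_K$ has $\mathrm{e}(D)=b$.

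\emph{The kernel.} Fix $\kappa\in\Pr D$ of full support. Let $\bbO$ be the group of $2$-adic integers, with valuation $\val$, and put
\[\ell(z):=2^{\lfloor\val(z)/2\rfloor}\quad(z\neq0),\qquad\ell(0):=\infty.\]
From the state $(z,\nu,w)\in\bbO\times D\times A^\bbN$, draw $y\sim\nu$ and $\nu'\sim\kappa$ independently, and move to $(z+1,\nu',w')$, where
\[w'(j-1):=\begin{cases}y(j)&\hbox{if }1\leq j<\ell(z),\\ w(j)&\hbox{if }j\geq\ell(z).\end{cases}\]
Each set $\{\ell>j\}$ is clopen, so $w'$ is a continuous function of $(z,y,w)$, and this kernel $P$ is Feller.

Write $x_t=(z_t,\nu_t,w_t)$ for the state at time $t$, and $y_t$ for the sequence drawn at step $t$, which leads from time $t$ to time $t+1$. We say that at time $t$ the \textbf{cell} $j\geq t$ holds the letter $w_t(j-t)$. Then step $t$ writes $y_t(j-t)$ into each cell $j$ with $t<j<t+\ell(z_t)$, and leaves the later cells alone.

Call an integer $j\geq1$ a \textbf{cut} for $z$ if $2^{\val(z+j)}>j$. This is a clopen condition on $z$. A cut in $[2^{k-1},2^k)$ must be congruent to $-z$ modulo $2^k$, so there are at most $1+\log_2n$ cuts in $[1,n]$. Let $X'$ be the set of states $(z,\nu,w)$ such that $w[i,k)$ is a word of $Y$ whenever no cut $j$ for $z$ satisfies $i<j<k$. It is nonempty and closed.

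The chain cannot leave $X'$. Indeed, if $j\geq2$ is a cut for $z$, then $j-1$ is a cut for $z+1$. Also, if $2\leq\ell(z)<\infty$, then $2^{\val(z+\ell(z))}=\ell(z)$, so $\ell(z)-1$ is a cut for $z+1$. Hence a word of $w'$ with no cut inside it is copied either entirely from $y$, or entirely from a word of $w$ with no cut inside it.

\emph{The invariant measure.} Let $\mu$ be any invariant measure on $X'$, and consider the two-sided stationary chain $(x_t,y_t)_{t\in\bbZ}$ with $x_t\sim\mu$. The pair $\omega_t:=(\nu_t,y_t)$ has law $\kappa(\mathrm{d}\nu)\nu(\mathrm{d}y)$ and is independent of $(x_s,y_s)_{s<t}$. So $\omega:=(\omega_t)_{t\in\bbZ}$ is i.i.d.\ and independent of $\Phi_{-\infty}$.

Each $z_t=z_0+t$ has Haar distribution, and $\ell$ is Haar-integrable. Step $t<j$ writes into cell $j$ only if $\ell(z_t)>j-t$. By the Borel--Cantelli lemma, each cell is a.s.\ written only finitely often, and so the limits
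\[u(j):=\lim_{t\to-\infty}w_t(j-t),\qquad j\in\bbZ,\]
exist. The number $j-t$ is a cut for $z_t$ only if $2^{\val(z_0+j)}>j-t$. Since $z_0\notin\bbZ$ a.s., this fails for all sufficiently negative $t$. Hence $u\in Y$ a.s.

The pair $(z_0,u)$ is $\Phi_{-\infty}$-measurable. Shifting the path adds $1$ to $z_0$ and shifts $u$. Since $Y$ is uniquely ergodic, the law of this pair is a joining of the odometer with $(Y,\mu_Y)$. Weakly mixing systems are disjoint from group rotations~\cite{Fur}, so it is the product joining.

At any time, cell $j$ holds the letter most recently written there, or $u(j)$ if there has been none. So the whole path is a measurable function of $(z_0,u,\omega)$. Neither this function nor the law of $(z_0,u,\omega)$ depends on $\mu$, and therefore $\mu$ is unique. Next, write the indicator of an event in $\Phi_{-\infty}$ as a function of $(z_0,u,\omega)$, and condition on $\Phi_{-\infty}$. This leaves the indicator unchanged but integrates out $\omega$. So $(z_0,u)$ generates $\Phi_{-\infty}$, and (F1) gives $\hop(\mu,P)=a$.

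Let $X$ be the support of $\mu$. If $f\geq0$ is continuous and vanishes on $X$, then $\mu(Pf)=0$, so the continuous function $Pf$ also vanishes on $X$. Thus $P$ restricts to a strictly ergodic kernel on $X$, and from now on $P$ denotes this restriction. The $(z,\nu)$-marginal of $\mu$ is the product of Haar measure and $\kappa$, so the compact set $X$ projects onto $\bbO\times D$.

\emph{The inequality $\htop(P)\geq b$.} Fix $m$, $\eps$ and a large $M$. Let $F$ list the indicators of the $|A|^m$ possible values of $w[M,M+m)$. For each $\nu\in D$, start the chain from some point $x^\nu=(0,\nu,w^\nu)\in X$. Then $z_t=t$, and step $0$ writes $y_0\sim\nu$ into all the cells $j\geq1$.

At time $k\geq1$, the observable $F$ reads the cells in $[k+M,k+M+m)$. Call $k$ bad if one of these is written at a step $t$ with $1\leq t<k$. This property does not depend on $\nu$, and it forces $\ell(t)>M$ and $t<k<t+\ell(t)$. At most $n2^{-s}$ integers in $[1,n)$ have valuation $s$. So the number of bad $k<n$ is at most
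\[\sum_{1\leq t<n,\ \ell(t)>M}\ell(t)\leq\theta_Mn,\qquad\hbox{where}\quad\theta_M:=\sum_{s:\ 2^{s/2}>M}2^{-s/2}.\]
If $k\geq1$ is not bad, then $P^kF(x^\nu)$ is the law of $y[k+M,k+M+m)$ under $\nu$. Hence all of the $n$ laws listed in $\Lambda_{m,n}(\nu)$ can be read from $F_n(x^\nu)$, except for those at a fixed set of at most $\theta_Mn+M+1$ positions. Therefore
\[\cov(\Lambda_{m,n}(D),\eps)\leq\cov(F_n(X),\eps)\,(1+1/\eps)^{|A|^m(\theta_Mn+M+1)}.\]
Take growth rates in $n$, let $M\to\infty$, and take the supremum over $m$ and $\eps$. This gives $b\leq\htop(P)$.

\emph{The inequality $\htop(P)\leq b$.} Assume that $b<\infty$. Since $P$ is a contraction in the uniform norm, it suffices to consider a uniformly dense class of observables. So let $F$ be a continuous $[0,1]^d$-valued function of $z\bmod2^m$, $\nu$ and $w[0,m)$. Given $\eps,\eta>0$, choose $\Gamma\geq1$ so that, for all $k\geq1$,
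\[N_k(Y^+)\leq\Gamma e^{(b+\eta)k}\qquad\hbox{and}\qquad\cov(\Lambda_{m,k}(D),\eps)\leq\Gamma e^{(b+\eta)k}.\]

Put $n':=n+m$ and $s:=m+2\lceil\log_2n'\rceil$. The residue of $z$ modulo $2^s$ takes $O(n^2)$ values. It determines the cuts for $z$ in $[1,n']$, and for every $t$ it determines $(z+t)\bmod2^m$ and $\min(\ell(z+t),n')$. Consider the starting points $x=(z,\nu,w)\in X$ with one given residue, and put $l:=\min(\ell(z),n')$.

For $1\leq k<n$, let $c_k\in A^m$ be the content of the cells in $[k,k+m)$ at time $1$. The sequence $(\omega_t)_{t\geq1}$ is independent of $c_k$, and its law does not depend on $x$. Therefore $P^kF(x)=\sfE\,R_k(c_k)$ for a map $R_k:A^m\to[0,1]^d$ which depends only on $k$ and the residue. There are now three kinds of time $0\leq k<n$.
\begin{itemize}
\item If $1\leq k\leq l-m$, then $c_k=y_0[k,k+m)$. Knowing $\Lambda_{m,l}(\nu)$ to within $\eps$ determines all these values $P^kF(x)$ to within $|A|^m\eps$. This takes at most $\Gamma e^{(b+\eta)l}$ choices.
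\item If $k\geq l$, then $c_k=w[k,k+m)$. These values are determined by $w[l,n')$, which the cuts divide into at most $2+\log_2n'$ words of $Y$. This takes at most $\Gamma^{2+\log_2n'}e^{(b+\eta)(n'-l)}$ choices.
\item At most $m$ times remain. Specifying their values to within $\eps$ takes at most $(1+1/\eps)^{dm}$ choices.
\end{itemize}
Multiplying these bounds and summing over residues gives
\[\cov(F_n(X),|A|^m\eps)\leq n^{O(1)}e^{(b+\eta)n}.\]
Since $\eps$ and $\eta$ were arbitrary, $\htop(P)\leq b$.
\end{proof}

\begin{cor}\label{cor:pairs}
As $P$ ranges over Feller kernels on compact metric spaces, the pair $\big(\sup_\mu\hop(\mu,P),\ \htop(P)\big)$ takes exactly the values in
\[\{(0,0)\}\cup\{(a,b)\,|\ 0<a\leq b\leq\infty\}.\]
Each of these values is attained by a strictly ergodic kernel.
\end{cor}

\begin{proof}
All other pairs are excluded by~(\ref{eq:half}) and Theorem~\ref{thm:zero}. A one-point space gives $(0,0)$, and Proposition~\ref{prop:ex} gives the rest.
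\end{proof}

One further candidate for a topological entropy has been proposed. Carrand~\cite{Car} defines the entropy of a map by means of finite continuous partitions of unity $\Psi$, and suggests extending the definition to Markov operators. With $P^k\psi$ in place of $\psi\circ T^k$, his formula reads
\[\hpu(P):=\sup_\Psi\ \limsup_{n\to\infty}\frac1n\log\Sigma_n(\Psi),\qquad\Sigma_n(\Psi):=\sum_{\psi_0,\ldots,\psi_{n-1}\in\Psi}\ \sup_x\prod_{k<n}P^k\psi_k(x).\]
He notes that $\hpu\leq\htop$, and asks whether they are equal~\cite[Question 8.2]{Car}. They are, so Corollary~\ref{cor:pairs} applies to $\hpu$ as well.

\begin{prop}\label{prop:pu}
For every Feller kernel, $\hpu(P)=\htop(P)$.
\end{prop}

\begin{proof}
Regard a partition of unity $\Psi$ with $d$ members as an observable, and let $C$ attain $\cov(\Psi_n(X),\eps)$. Each $v\in C$ is within $\eps$ of $\Psi_n(X)$, so
\[\Sigma_n(\Psi)\leq\sum_{v\in C}\prod_{k<n}\sum_{i=1}^d(v_{k,i}+\eps)\leq|C|(1+2d\eps)^n.\]
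Letting $\eps\to0$ gives Carrand's inequality.

For the converse, fix an observable $F:X\to[0,1]^d$ and $\eps>0$. Take $L$ so large that $\theta:=6e^{-2L\eps^2}\leq1/2$. For $\sigma=(\sigma_0,\ldots,\sigma_{L-1})\in(\{0,1\}^d)^L$, let $\psi_\sigma(x)$ be the probability of $\sigma$ when its bits are independent with means given by $F_L(x)$. These functions form a partition of unity $\Psi$. For each $x$, the formula
\[Q_x(\sigma^0,\ldots,\sigma^{n-1}):=\prod_{k<n}P^k\psi_{\sigma^k}(x)\]
defines a probability measure under which the $\sigma^k$ are independent and $\sigma^k_j$ has mean $P^{k+j}F(x)$.

Define $V\in([0,1]^d)^n$ by $V_t:=\frac1L\sum_{j<L}\sigma_j^{t-j}$ for $L-1\leq t<n$, and $V_t:=0$ for smaller $t$. In the first case $V_t$ is an average of $L$ independent vectors with mean $P^tF(x)$. Let $E_x$ be the event that $V$ differs from $F_n(x)$ by more than $\eps$ in at most $\theta dn$ coordinates. By Hoeffding's inequality, the expected number of such coordinates is at most $\theta dn/3+dL$. So for all large $n$, Markov's inequality gives $Q_x(E_x)\geq1/2$ for every $x$.

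Let $K\subseteq X$ be a maximal set of points whose images under $F_n$ are pairwise more than $2\eps$ apart. Then $|K|\geq\cov(F_n(X),2\eps)$. By Lemma~\ref{lem:over}, applied to the singleton $\{V\}$, each outcome lies in $E_x$ for at most $e^{dn\gamma_\eps(\theta)}$ points $x\in K$. Hence
\[|K|/2\leq\sum_{x\in K}Q_x(E_x)\leq e^{dn\gamma_\eps(\theta)}\,\Sigma_n(\Psi).\]
Take growth rates in $n$, and then let $L\to\infty$.
\end{proof}

Two problems are left open by these results.

\begin{itemize}
\item The boundary in Theorem~\ref{thm:main} is a Borel subset of a compact system, and we make no claim that it is closed. It would be useful to have conditions on $P$ under which passing to its closure adds no entropy. For such kernels, $\hcx(P)$ would be the topological entropy of a canonical homeomorphism of a compact space.

\item The kernels of Proposition~\ref{prop:ex} live on disconnected spaces, and their noise depends on the state. One may hope that more rigid noise behaves better.

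\begin{ques}
Suppose that $P$ is given by i.i.d.\ random compositions of finitely many smooth maps of a compact manifold. Is $\htop(P)=\hcx(P)$?
\end{ques}
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Aus} T.~Austin. Entropy of probability kernels from the backward tail boundary. \emph{Studia Math.}, 227:249--257, 2015. arXiv:1405.5121.

\bibitem{BS} W.~Bauer and K.~Sigmund. Topological dynamics of transformations induced on the space of probability measures. \emph{Monatsh. Math.}, 79:81--92, 1975.

\bibitem{Car} J.~Carrand. Entropy structures with continuous partitions of unity. Preprint, arXiv:2603.29720, 2026.

\bibitem{Dow} T.~Downarowicz. \emph{Entropy in Dynamical Systems}. Cambridge University Press, 2011.

\bibitem{DF} T.~Downarowicz and B.~Frej. Measure-theoretic and topological entropy of operators on function spaces. \emph{Ergodic Theory Dynam. Systems}, 25:455--481, 2005.

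\bibitem{Dyn} E.~B. Dynkin. The initial and final behaviour of trajectories of Markov processes. \emph{Russian Math. Surveys}, 26(4):165--185, 1971.

\bibitem{Fur} H.~Furstenberg. Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. \emph{Math. Systems Theory}, 1:1--49, 1967.

\bibitem{GLW} \'E.~Ghys, R.~Langevin and P.~Walczak. Entropie mesur\'ee et partitions de l'unit\'e. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 303:251--254, 1986.

\bibitem{GW} E.~Glasner and B.~Weiss. Quasi-factors of zero-entropy systems. \emph{J. Amer. Math. Soc.}, 8:665--686, 1995.

\bibitem{Gray} R.~M. Gray. \emph{Entropy and Information Theory}. Springer, 1990.

\bibitem{HYZ} W.~Huang, X.~Ye and G.~Zhang. Lowering topological entropy over subsets. \emph{Ergodic Theory Dynam. Systems}, 30:181--209, 2010.

\bibitem{Kat} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES}, 51:137--173, 1980.

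\bibitem{KL} D.~Kerr and H.~Li. Dynamical entropy in Banach spaces. \emph{Invent. Math.}, 162:649--686, 2005.

\bibitem{Kri} W.~Krieger. On unique ergodicity. In \emph{Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability}, vol.~II, pages 327--346. University of California Press, 1972.

\bibitem{Mak} I.~I. Makarov. Dynamical entropy for Markov operators. \emph{J. Dynam. Control Systems}, 6:1--11, 2000.

\bibitem{Pis} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. In \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.~V. \'Ecole Polytechnique, 1981.

\bibitem{Voi} D.~Voiculescu. Dynamical approximation entropies and topological entropy in operator algebras. \emph{Comm. Math. Phys.}, 170:249--281, 1995.

\bibitem{Wal} P.~Walters. \emph{An Introduction to Ergodic Theory}. Springer, 1982.

\end{thebibliography}

\end{document}
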